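\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\norm}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{One Identity for the Chevalley-Weil Theorem\\ and Subgroups of Class Groups}
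\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bilu and Gillibert which turns a subgroup $\mu_n^r$ of the Jacobian of a curve into infinitely many number fields with class group of large $n$-rank. Ramification is controlled at all places by a single algebraic identity, which gives the classical Chevalley-Weil theorem and its absolute version together. The quantitative form of the theorem is then obtained from Eisenstein's criterion.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\textsl{Curves are assumed smooth, projective and geometrically irreducible throughout.}

\bigskip

Fix a number field $K$ of degree $\ell$ over $\Q$, and integers $n,d>1$. The $n$-rank $\rk_n H$ of a finite abelian group $H$ is the largest $r$ for which $(\Z/n)^r$ embeds in $H$. The following problem is part of the folklore.

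\begin{conjecture}
The class groups of the extensions of $K$ of degree $d$ have unbounded $n$-rank.
\end{conjecture}

Partial results come from specializing covers of curves, as in the work of Mestre~\cite{Me92}, Levin~\cite{Le07}, and Gillibert and Levin~\cite{GL12}; see~\cite{GL20} for the history. The bounds obtained through Kummer theory lose the rank of a unit group. Bilu and Gillibert~\cite{BG18}, generalizing Mestre's construction, found a bound without this loss. Our purpose is to give a simpler proof of it.

For a curve $C$ over $K$ with Jacobian $J$, let $\rk_{\mu_n}J$ be the largest $r$ for which the Galois module $\mu_n^r$ embeds in $J(\bar K)$.

\begin{theorem}[{\cite[Theorem~1.4]{BG18}}]
\label{thmain}
Let $t:C\to\PP^1$ be a $K$-morphism of degree $d$ which is totally ramified over a point of $\PP^1(K)$. Then there are infinitely many pairwise non-isomorphic number fields $L$ with $[L:K]=d$ and
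\begin{equation}
\label{emain}
\rk_n\Cl(L)\ge \rk_{\mu_n}J+\rk_n\Cl(K).
\end{equation}
\end{theorem}

We shall see that $\Cl(L)$ even contains a copy of $(\Z/n)^r\times\Cl(K)$, with $r=\rk_{\mu_n}J$.

We also recover the count of these fields in \cite[Theorem~1.5]{BG18}. Write $\Delta(L/K)$ for the relative discriminant, $\norm$ for the absolute norm of ideals of $K$, and $\DD(L/K)=\norm\Delta(L/K)^{1/\ell}$.

\begin{theorem}
\label{thcount}
In the situation of Theorem~\ref{thmain}, let $x\in K(C)$ be a function of degree $m$ with $K(C)=K(t,x)$. There is $c=c(K,C,t,x)>0$ such that, for all large $X$, at least
$$
cX^{\ell/(2m(d-1))}/\log X
$$
pairwise non-isomorphic fields $L$ satisfy $[L:K]=d$, $\DD(L/K)\le X$ and~\eqref{emain}.
\end{theorem}

Both results rest on the next theorem. Its first part is the theorem of Chevalley and Weil~\cite{CW32} for curves, and the whole contains the Absolute Chevalley-Weil Theorem \cite[Theorem~1.9]{BG18}. We normalize absolute values so that they extend the usual ones on $\Q$.

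\begin{theorem}
\label{thabs}
Let $\psi:Y\to C$ be an \'etale morphism of curves over $K$, and let $t\in K(C)$ be non-constant. Assume that all the zeros of $t\circ\psi$ are $K$-rational. For $P\in C(\bar K)$, let $M_P$ be the compositum of the fields $K(Q)$ with $\psi(Q)=P$.
\begin{enumerate}
\item[(a)] There is a finite set $S$ of places of $K$, containing the infinite ones, such that for every $P$ the extension $M_P/K(P)$ is unramified at the places not above $S$.
\item[(b)] For each place $v$ of $K$ there is $\eps_v>0$ such that, for every $P$, any place $w\mid v$ of $K(P)$ with $|t(P)|_w<\eps_v$ splits completely in $M_P$.
\end{enumerate}
In particular, let $S$ be any set as in (a) and put $\eps=\min_{v\in S}\eps_v$. Then $M_P/K(P)$ is unramified at all places, finite and infinite, whenever
\begin{equation}
\label{esmall}
t(P)\in K,\qquad |t(P)|_v<\eps\quad(v\in S).
\end{equation}
\end{theorem}

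By weak approximation, infinitely many points satisfy~\eqref{esmall}. A suitable $t$ exists as soon as some fiber of $\psi$ consists of $K$-rational points: take the reciprocal of a function whose only pole is the point below that fiber.

\paragraph*{Comparison with earlier work}
The strategy is that of Mestre and of Bilu and Gillibert: specialize an \'etale cover near a split fiber, then apply Hilbert's Irreducibility Theorem and class field theory. The survey~\cite{GL20} works out an example and refers to~\cite{BG18} for the general result, and we know of no other proof. The argument below is simpler in three respects.

\begin{enumerate}
\item In~\cite{BG18}, the good places are treated with smooth models and the Chevalley-Weil theorem. The bad ones need a separate argument, involving a specially chosen primitive element, a Puiseux estimate and a form of Hensel's lemma. Here both cases are read off from one identity~\eqref{eid}, whose left side is $1$ and whose right side would be too small.

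\item In~\cite{BG18}, the passage from the Jacobian to the class group goes through dual isogenies, the Leray spectral sequence, flat cohomology and a patching theorem for torsors. Here the cover is written down with $n$-th roots of power series, and the class group is reached by comparing degrees of fields.

\item The fields in~\cite{BG18} are told apart by the theorem of Dvornicich and Zannier~\cite{DZ94}, extended to number fields in the separate article~\cite{Bi18}, together with lattice point estimates. We need neither. The totally ramified point provides an Eisenstein polynomial, so each field can be labeled by a prime which ramifies in it.
\end{enumerate}

Beyond basic algebra and geometry of curves, Theorem~\ref{thmain} uses only the classical form of Hilbert's theorem and the Hilbert class field. Theorem~\ref{thcount} also uses the standard counts of prime ideals and of exceptions to Hilbert's theorem.

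The individual devices have known sources. The identity comes from the separability idempotent of an \'etale algebra~\cite{AG60,CHR65}, and part~(a) is in the spirit of the classical proofs, on which see~\cite{CTZ22}. The last inequality in the proof of~(b) is the one behind Krasner's lemma, and the bound on roots preceding it is also used in \cite[Lemma~2.2]{BG18}. The cover is the usual one of geometric class field theory~\cite{KL81}. Distinguishing fibers by ramified primes is the idea of~\cite{DZ94}. We do not discuss the Kummer-theoretic bound \cite[Theorem~1.3]{BG18}, nor the sharper counts for quadratic fields in~\cite{KL21}.

\paragraph*{Plan of the article}
Section~\ref{sabs} proves Theorem~\ref{thabs}. Section~\ref{sfib} recalls Hilbert's theorem and counts fields in fibers. Theorems~\ref{thmain} and~\ref{thcount} are proved in Section~\ref{sspec}, and Section~\ref{sex} gives examples. Subsection~\ref{sscount} is not needed for Theorem~\ref{thmain}.

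\section{The Chevalley-Weil Theorem, Classical and Absolute}
\label{sabs}

We keep the notation of Theorem~\ref{thabs}, and write $t$ also for the function $t\circ\psi$ on $Y$. Let $R_0$ and $R$ be the integral closures of $K[t]$ in $K(C)$ and $K(Y)$. They consist of the functions regular away from the poles of $t$.

\subsection{The identity}

\begin{lemma}
\label{lid}
There are $a_1,b_1,\dots,a_k,b_k\in R$ with the following property. If $Q\in Y(\bar K)$ is not a pole of $t$, and $\sigma\in\Gal(\bar K/K)$ fixes $\psi(Q)$ but moves $Q$, then
\begin{equation}
\label{eid}
1=\sum_{i=1}^k a_i(Q)\bigl(b_i(Q)-\sigma(b_i(Q))\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $\psi$ is \'etale, the diagonal is open and closed in $\Spec(R\otimes_{R_0}R)$. Its characteristic function is therefore an element $\sum a_i\otimes b_i$ of $R\otimes_{R_0}R$. This element takes the value $1$ at $(Q,Q)$ and the value $0$ at $(Q,\sigma Q)$. Subtract, noting that $b_i(\sigma Q)=\sigma(b_i(Q))$.
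\end{proof}

\subsection{Proof of Theorem~\ref{thabs}}

Let $\delta=[K(Y):K(t)]$. The characteristic polynomial of $y\in R$ over $K(t)$ has the form $\Phi_y(t,Z)$, where $\Phi_y\in K[T,Z]$ is monic of degree $\delta$ in $Z$. For $\tau\in\bar K$, the roots of $\Phi_y(\tau,Z)$ are the values of $y$ on the fiber $t^{-1}(\tau)\subset Y(\bar K)$. Below, $y$ runs through the finitely many functions $a_i,b_i$.

Let $w$ be a place of $K(P)$ above $v$, and extend it to an absolute value $|\cdot|$ on $\bar K$. The decomposition group consists of the $\sigma\in\Gal(\bar K/K(P))$ preserving $|\cdot|$. For finite $v$, the inertia group consists of those which moreover satisfy $|\beta-\sigma\beta|<1$ whenever $|\beta|\le1$. The extension $M_P/K(P)$ is Galois. So we must show that every $Q\in\psi^{-1}(P)$ is fixed by the inertia group in case~(a), and by the decomposition group in case~(b).

\medskip
(a) Let $S$ consist of the infinite places and of the finite places at which some coefficient of some $\Phi_y$ is not integral. If $v\notin S$ and $|t(P)|\le1$, then $|y(Q)|\le1$ for all our $y$. For $\sigma$ in the inertia group, the right side of~\eqref{eid} then has absolute value less than $1$. Hence $\sigma$ cannot move $Q$.

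The hypothesis on the zeros of $t$ has not been used so far. So the same argument applies to $1/t$ and, after enlarging $S$, covers the points with $|t(P)|>1$ or $t(P)=\infty$.

\medskip
(b) Put $\tau=t(P)$ and assume $|\tau|\le1$. The implied constants will depend only on $v$ and the polynomials $\Phi_y$. The number $z=y(Q)$ is a root of the monic polynomial $\Phi_y(\tau,Z)$, whose coefficients are bounded. Thus $|z|=O(1)$, and
$$
|\Phi_y(0,z)|=|\Phi_y(0,z)-\Phi_y(\tau,z)|=O(|\tau|).
$$
By hypothesis, all $\delta$ roots of the monic polynomial $\Phi_y(0,Z)$ lie in $K$. So one of them, say $\gamma\in K$, satisfies $|z-\gamma|=O(|\tau|^{1/\delta})$. For $\sigma$ in the decomposition group we get
$$
|z-\sigma z|\le|z-\gamma|+|\sigma(z-\gamma)|=2|z-\gamma|=O(|\tau|^{1/\delta}).
$$
The right side of~\eqref{eid} is therefore $O(|\tau|^{1/\delta})$. If $|\tau|$ is small enough, $\sigma$ cannot move $Q$. \qed

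\section{Number Fields in Fibers}
\label{sfib}

\subsection{Hilbert's theorem and small values}

Let $Y$ be a curve over $K$, let $s\in K(Y)$ be non-constant, and let $F/K$ be a finite extension. Call $\alpha\in\OO_K$ \textsl{exceptional} for $(Y,s,F)$ if $[F(Q):F]<\deg s$ for some $Q\in Y(\bar K)$ with $s(Q)=\alpha$. We use Hilbert's Irreducibility Theorem as follows; see \cite[Chapters~9 and~13]{Se97} and~\cite{Co81}.

\begin{theorem}
\label{thhilb}
\begin{enumerate}
\item[(a)] Infinitely many positive integers are not exceptional.
\item[(b)] For $B\ge2$, the number of exceptional $\alpha$ with $|\alpha|_v\le B$ for all $v\mid\infty$ is $O(B^{\ell/2}\log B)$.
\end{enumerate}
\end{theorem}

Call $\alpha\in\OO_K$ \textsl{admissible} if $|\alpha|_v\ge1$ for all $v\mid\infty$. Positive integers are admissible. Given a finite set of places $S$ and $0<\eps\le1$, choose an integer $N>2/\eps$ such that $|N|_v<\eps$ for all finite $v\in S$, and put
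\begin{equation}
\label{etau}
\tau_\alpha=\frac{N\alpha}{1+N^2\alpha}.
\end{equation}
Then
\begin{equation}
\label{etausmall}
|\tau_\alpha|_v<\eps\qquad(v\in S,\ \alpha\text{ admissible}).
\end{equation}
Indeed, at a finite $v\in S$ the denominator is a unit. At an infinite $v$ its absolute value is at least $N^2|\alpha|_v/2$, so that $|\tau_\alpha|_v\le2/N$.

\subsection{Counting the fields}
\label{sscount}

\begin{proposition}
\label{pcount}
Let $t\in K(C)$ have degree $d>1$ and a single zero $A\in C(K)$. Suppose that $K(C)=K(t,x)$ with $\deg x=m$, and put $e=2m(d-1)$. Let $\mathcal E\subset\OO_K$ be a set obeying the bound of Theorem~\ref{thhilb}(b). Consider the fields $L=K(P)$ with $t(P)=\tau_\alpha$, where $\alpha$ is admissible and $\alpha\notin\mathcal E$. For large $X$, they include $\gg X^{\ell/e}/\log X$ pairwise non-isomorphic fields with $[L:K]=d$ and $\DD(L/K)\le X$.
\end{proposition}

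\begin{proof}
Let $B$ be large. By Landau's prime ideal theorem for ideal classes \cite[Chapter~7]{Na04}, there are $\gg B^\ell/\log B$ principal prime ideals with norm in $(B^\ell/2,B^\ell]$. By Dirichlet's unit theorem, each has a generator $\pi$ with $B\ll|\pi|_v\ll B$ for all $v\mid\infty$. Fix one such generator for each ideal, and discard those in $\mathcal E$. There remain $\gg B^\ell/\log B$ elements $\pi$, all admissible. For each of them choose $P$ with $t(P)=\tau_\pi$, and put $L_\pi=K(P)$. Since $B$ is large, any fixed finite set of primes, or of points $P$, is avoided.

\medskip
\textsl{The prime $\pi$ ramifies in $L_\pi$.} Choose $u\in K(C)$, integral over $K[t]$, with a simple zero at $A$. Let
$$
Z^d+c_1(t)Z^{d-1}+\dots+c_d(t)\in K[t][Z]
$$
be its characteristic polynomial over $K(t)$. As $A$ is the only zero of $t$, all the $c_i$ vanish at $0$, and the norm $\pm c_d$ of $u$ has a simple zero there. The coefficients of the $c_i$ are $\pi$-integral, $c_d'(0)$ is a $\pi$-unit, and $\ord_\pi\tau_\pi=1$ by~\eqref{etau}. So substituting $t=\tau_\pi$ gives an Eisenstein polynomial at $\pi$, with root $u(P)$. Hence $[L_\pi:K]=d$ and $\pi$ divides $\Delta(L_\pi/K)$.

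\medskip
\textsl{The discriminant is small.} Let $\Psi\in\OO_K[T,Z]$ be irreducible over $K$ with $\Psi(t,x)=0$. It has degree $m$ in $T$ and $d$ in $Z$. Since $(t,x)$ maps $C$ birationally onto its image, $\xi=x(P)$ generates $L_\pi$ over $K$. It is a root of the non-zero polynomial
$$
f(Z)=(1+N^2\pi)^m\,\Psi(\tau_\pi,Z)=f_0Z^d+\dots+f_d\in\OO_K[Z],
$$
whose coefficients are $O(B^m)$ at the infinite places. Consider the classical elements (compare~\cite{BM72})
$$
\omega_j=f_0\xi^j+\dots+f_{j-1}\xi=-(f_j+f_{j+1}\xi^{-1}+\dots+f_d\xi^{j-d})\qquad(0<j<d).
$$
They are algebraic integers, because at each finite place one of $\xi$, $\xi^{-1}$ is integral. The basis $1,\omega_1,\dots,\omega_{d-1}$ of $L_\pi/K$ has discriminant $f_0^{2d-2}\disc(1,\xi,\dots,\xi^{d-1})=\disc f$. So $\Delta(L_\pi/K)$ divides $\disc f$, which is a form of degree $2d-2$ in the $f_i$. This gives
$$
\DD(L_\pi/K)\le\kappa B^e
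$$
with $\kappa$ independent of $B$ and $\pi$.

\medskip
\textsl{Conclusion.} An ideal of norm at most $\kappa^\ell B^{e\ell}$ has at most $e$ prime factors of norm exceeding $B^\ell/2$, if $B$ is large. Thus at most $e$ of the $\pi$ give the same extension up to $K$-isomorphism. A field admits at most $\ell$ embeddings of $K$, so at most $e\ell$ of the $\pi$ give isomorphic fields. We obtain $\gg B^\ell/\log B$ isomorphism classes. Now take $B=(X/\kappa)^{1/e}$.
\end{proof}

\section{Specialization of Covers}
\label{sspec}

Let $C$ and $t$ be as in Theorem~\ref{thmain}, and put $r=\rk_{\mu_n}J$. Composing $t$ with an automorphism of $\PP^1$ over $K$ does not change $K(t)$. So we may assume that $t$ has a single zero $A$, which is then $K$-rational.

\subsection{The cover attached to a subgroup of the Jacobian}

\begin{lemma}
\label{lcover}
There is a curve $Y$ over $K$ and an \'etale Galois cover $\psi:Y\to C$ over $K$, with group $G\simeq(\Z/n)^r$, such that all points of $\psi^{-1}(A)$ are $K$-rational.
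\end{lemma}

\begin{proof}
Put $\Gamma=\Gal(\bar K/K)$, and let $\Lambda\subset J(\bar K)$ be a $\Gamma$-submodule isomorphic to $\mu_n^r$. A local parameter $u\in K(C)$ at $A$ embeds $\bar K(C)$ in $\bar K((u))$. This embedding is equivariant if $\Gamma$ acts on the coefficients of series.

Let $W$ be the group of those $y\in\bar K((u))^\times$ for which $y^n\in\bar K(C)$ and $\divi(y^n)=nD$ with the class of $D$ in $\Lambda$. Denote this class by $[y]$. The map $y\mapsto[y]$ is a $\Gamma$-homomorphism $W\to\Lambda$ with kernel $\bar K(C)^\times$. It is onto, because a series whose order is divisible by $n$ is an $n$-th power in $\bar K((u))$.

By Kummer theory, the field $E=\bar K(C)(W)$ is Galois over $\bar K(C)$. Its group is $G=\Hom(\Lambda,\mu_n)\simeq(\Z/n)^r$, where $g\in G$ multiplies $y\in W$ by $g([y])$. The extension is unramified, since the divisors of the $y^n$ are divisible by $n$.

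The group $\Gamma$ preserves $E$. It acts with open stabilizers, since the coefficients of each $y\in W$ lie in a number field. It also commutes with $G$, since every homomorphism $\mu_n^r\to\mu_n$ is $\Gamma$-equivariant. By Galois descent, $E=E^\Gamma\otimes_K\bar K$. So $G$ acts faithfully on $E^\Gamma$, with fixed field $K(C)$. Thus $E^\Gamma$ is the function field of a geometrically irreducible \'etale $G$-cover $Y\to C$.

Finally, the inclusion $E^\Gamma\subset K((u))$ defines a $K$-rational point of $Y$ above $A$. Its translates by $G$ make up the whole fiber.
\end{proof}

\subsection{Proof of Theorems~\ref{thmain} and~\ref{thcount}}

Theorem~\ref{thabs} applies to this cover and provides $S$ and $\eps$; we may assume $\eps\le1$. Choose $N$ as for~\eqref{etau}, and define $s\in K(Y)$ by
$$
t\circ\psi=\frac{Ns}{1+N^2s}.
$$
Then $\deg s=d|G|$. Let $H$ be the Hilbert class field of $K$, and let $F\supset H$ be any number field.

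\begin{proposition}
\label{pspec}
Let $\alpha$ be admissible and not exceptional for $(Y,s,F)$. Let $t(P)=\tau_\alpha$ and $L=K(P)$. Then $[FL:F]=[L:K]=d$, and $\Cl(L)$ has a subgroup isomorphic to $G\times\Cl(K)$. In particular, $L$ satisfies~\eqref{emain}.
\end{proposition}

\begin{proof}
Pick $Q\in\psi^{-1}(P)$ and put $M=K(Q)$. The group $G$ acts simply transitively on the fiber by automorphisms defined over $K$. So $M=M_P$, and $\Gal(M/L)$ embeds in $G$. By~\eqref{etausmall} and Theorem~\ref{thabs}, the extension $M/L$ is unramified everywhere. Since $s(Q)=\alpha$ is not exceptional,
$$
d|G|=[FM:F]\le[M:K]=[M:L]\,[L:K]\le|G|\,d.
$$
Equality holds throughout. Hence $[L:K]=d$, $\Gal(M/L)\simeq G$, and $M$ is linearly disjoint from $F$ over $K$. It follows that $[FL:F]=d$ and that
$$
\Gal(HM/L)\simeq\Gal(M/L)\times\Gal(H/K)\simeq G\times\Cl(K).
$$
The extension $HM/L$ is abelian and unramified everywhere, so by class field theory its group is a quotient of $\Cl(L)$. Every quotient of a finite abelian group is isomorphic to a subgroup of it.
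\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}]
Suppose that $k\ge0$ suitable fields have been found. Let $F$ be the compositum of $H$ and of all their conjugates over $\Q$. By Theorem~\ref{thhilb}(a), some positive integer $\alpha$ is not exceptional for $(Y,s,F)$. Proposition~\ref{pspec} gives a field $L$ of degree $d$ over $K$ satisfying~\eqref{emain}. As $[FL:F]=d>1$, it is not isomorphic to any of the previous ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thcount}]
Apply Proposition~\ref{pcount} with $\mathcal E$ the set of exceptional elements for $(Y,s,H)$. By Proposition~\ref{pspec}, all the fields obtained satisfy~\eqref{emain}.
\end{proof}

\begin{remark}
We have treated $n$ as fixed, but the constant $c$ can be taken independent of $n$. By Ribet's appendix to~\cite{KL81}, $J$ has only finitely many torsion points over the maximal cyclotomic extension of $K$. So for all but finitely many $n$ we have $r=0$ and $Y=C$.
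\end{remark}

\section{Examples}
\label{sex}

\subsection{The identity for a double cover}

Let $f,g\in K[t]$, with $fg$ separable, $f$ of positive even degree, $f(0)=1$ and $g(0)=0$. Let $C$ be the curve $y^2=f(t)g(t)$. Let $Y$ be the \'etale double cover given by $y_1^2=f(t)$, $y_2^2=g(t)$ and $y=y_1y_2$. The zeros of $t$ on $Y$ are the rational points with $(y_1,y_2)=(\pm1,0)$.

Choose polynomials $\lambda_1,\lambda_2\in K[t]$ with $\lambda_1f+\lambda_2g=1$. An automorphism $\sigma$ as in Lemma~\ref{lid} changes the signs of both $y_1(Q)$ and $y_2(Q)$. So we may take $a_i=\lambda_iy_i/2$ and $b_i=y_i$. The identity~\eqref{eid} then becomes the B\'ezout relation $\lambda_1f+\lambda_2g=1$ of classical descent.

\subsection{Mestre's curve}

Mestre~\cite{Me92} constructed a hyperelliptic curve of genus $5$ over $\Q$ with a rational Weierstrass point, whose Jacobian contains $\mu_5^3$; see \cite[Subsection~5.1]{BG18}. It has an equation $x^2=f(z)$ with $\deg f=11$. Take $t=1/z$, so that $d=2$ and $m=11$. For every number field $K$ we obtain $\gg X^{\ell/22}/\log X$ quadratic extensions $L/K$ with $\DD(L/K)\le X$ whose class group contains a copy of $(\Z/5)^3\times\Cl(K)$.

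\end{document}
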